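\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\thmref}[1]{Theorem~\ref{#1}}
\nc{\propref}[1]{Proposition~\ref{#1}}
\nc{\lemref}[1]{Lemma~\ref{#1}}
\nc{\corref}[1]{Corollary~\ref{#1}}
\nc{\secref}[1]{Sect.~\ref{#1}}
\nc{\Bun}{\on{Bun}}
\nc{\Nilp}{{\on{Nilp}}}
\nc{\LS}{\on{LS}}
\nc{\QCoh}{\on{QCoh}}
\nc{\Rep}{\on{Rep}}
\nc{\Fun}{\on{Fun}}
\nc{\Hk}{\on{Hk}}
\nc{\Sym}{\on{Sym}}
\nc{\CC}{\on{CC}}
\nc{\ad}{{\on{ad}}}
\nc{\cG}{{\check G}}
\nc{\cT}{{\check T}}
\nc{\BC}{\mathbb C}
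\nc{\BQ}{\mathbb Q}
\nc{\CF}{\mathcal F}
\nc{\CG}{\mathcal G}
\nc{\CN}{\mathcal N}
\nc{\CO}{\mathcal O}
\nc{\CP}{\mathcal P}
\nc{\CZ}{\mathcal Z}
\nc{\fg}{\mathfrak g}
\nc{\fb}{\mathfrak b}
\nc{\fn}{\mathfrak n}
\nc{\ol}{\overline}

\begin{document}

\title{The support of cuspidal Hecke eigensheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hecke eigensheaf attached to an irreducible local system is a direct sum of simple perverse
sheaves, indexed by the irreducible representations of the automorphism group of the local system.
We prove that each of them has full support if the group is almost simple and simply connected
and the genus is at least $8$. Thus cuspidal eigensheaves, including the endoscopic ones, are
intermediate extensions from the very stable locus. For other almost simple groups we prove the same
on the neutral component of $\Bun_G$.
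\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper addresses the question of whether a cuspidal Hecke eigensheaf is determined by its
restriction to a dense open substack of $\Bun_G$.

\ssec{The problem}

\sssec{}

Let $X$ be a smooth projective connected curve over $\BC$ of genus $g\geq 2$. Let $G$ be a connected
almost simple group, with Langlands dual $\cG$.

\medskip

Let $\sigma$ be an irreducible $\cG$-local system on $X$, and let $S_\sigma$ be its (finite) group of automorphisms.
The geometric Langlands equivalence \cite{GLC} attaches to $\sigma$ a Hecke eigensheaf $\CF_\sigma$ on $\Bun_G$.
It has nilpotent singular support by \cite{AGKRRV}, and it is perverse by \cite{FR}. Moreover, we have
$$\CF_\sigma\simeq \underset{\tau\in \on{Irr}(S_\sigma)}\bigoplus\, \CF_{\sigma,\tau}^{\oplus \dim(\tau)},$$
where the \emph{constituents} $\CF_{\sigma,\tau}$ are simple and pairwise non-isomorphic, see \cite{FR} and \cite[Sect. 6.1]{GR}.

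\sssec{}

A $G$-bundle is \emph{very stable} if it has no non-zero nilpotent Higgs field. This notion is due to
G.~Laumon \cite{La}. On the open substack of very stable bundles, $\CF_\sigma$ is a shifted local system.

\medskip

One expects this local system to determine $\CF_\sigma$ by intermediate extension. For instance,
the program of R.~Donagi and T.~Pantev \cite{DP} seeks to construct eigensheaves from such local systems.
The expectation amounts to saying that no constituent is supported in positive codimension.

\sssec{}

Here is what was known. The characteristic cycle of $\CF_\sigma$ equals the global nilpotent cone when
$\sigma$ is an oper (\cite[Sect. 5.1]{BD}), and when $G$ has connected center (\cite[Sect. 6]{GR}).
See \cite{SLn} for central quotients of $SL_n$.

\medskip

This identity implies that on each connected component of $\Bun_G$, \emph{at least one} constituent has full support.
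So it settles the question when $S_\sigma$ equals the center $Z_\cG$. It does not say how the cycle is
distributed among the constituents when $S_\sigma$ is larger, which is the endoscopic situation of
E.~Frenkel and E.~Witten \cite{FW}.

\ssec{The main result}

\sssec{}

We will prove:

\begin{thm} \label{t:main}
Assume that $g\geq 8$. Let $\sigma$ be an irreducible $\cG$-local system, and let $\tau$ be an irreducible
representation of $S_\sigma/Z_\cG$. Then the support of $\CF_{\sigma,\tau}$ is the entire neutral component of $\Bun_G$.
\end{thm}

If $G$ is simply connected, then $\Bun_G$ is connected and $Z_\cG$ is trivial, so all constituents are covered.
We obtain:

\begin{cor} \label{c:main}
Assume that $G$ is simply connected and $g\geq 8$. Let $U\subset \Bun_G$ be a non-empty open substack.

\smallskip

\noindent{\em(a)} For every irreducible $\sigma$, the sheaf $\CF_\sigma$ is the intermediate extension of $\CF_\sigma|_U$, and
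$$\on{End}(\CF_\sigma|_U)\simeq \BC[S_\sigma].$$

\noindent{\em(b)} Restriction to $U$ is fully faithful on the category of perverse sheaves of finite length whose
composition factors are of the form $\CF_{\sigma,\tau}$ with $\sigma$ irreducible.
\end{cor}

\begin{rem}
The bound on the genus does not depend on $G$, but we do not expect it to be sharp.
We do \emph{not} settle the cases $2\leq g\leq 7$, nor the non-neutral components when $G$ is not simply connected.
Both restrictions come from \thmref{t:divisor}.

\medskip

Some condition on the genus is necessary. For $g=1$ and $G=SL_2$, the cuspidal character sheaf of
$\mathfrak{sl}_2$ gives rise to cuspidal sheaves that are supported on divisors.
\end{rem}

\ssec{The idea of the proof}

\sssec{}

The support of a simple perverse sheaf is irreducible. Hence, it is a whole connected component as soon as it contains
two distinct irreducible divisors. We will exhibit two divisors that lie in the support of every constituent as in
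\thmref{t:main}.

\sssec{}

For an adjoint group, the generically regular components of the global nilpotent cone are indexed by dominant coweights $\lambda$.
We show that the multiplicity along the $\lambda$-component is the first Whittaker coefficient of a Hecke transform
by a certain virtual representation $\chi_\lambda$, and that $\chi_{\lambda+\mu}=\chi_\lambda\cdot \chi_\mu$.

\medskip

The Langlands equivalence then expresses these multiplicities in terms of characters of $S_\sigma$. We deduce that the
components indexed by $2\rho$ and $4\rho$ always occur.

\medskip

Finally, we check on a hyperelliptic curve that these two components are conormal to divisors.
This suffices, because the automorphic category is locally constant over the moduli of curves.

\ssec{Contents}

\sssec{}

In \secref{s:reduction} we collect the input from the Langlands equivalence and reduce \thmref{t:main} to three assertions.
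In \secref{s:cycles} we construct the characters $\chi_\lambda$. The three assertions are proved in
Sects. \ref{s:occur}, \ref{s:divisor} and \ref{s:family}, respectively.

\sssec{Notations and conventions}

We work with Betti sheaves of $\BC$-vector spaces. The half-twist of \cite{GR} is trivialized by a choice of
$\omega_X^{1/2}$; it affects neither supports nor characteristic cycles, and we suppress it. Characteristic cycles of perverse
sheaves are normalized to be effective.

\medskip

Let $G_\ad$ be the adjoint group of $G$. Its dual $\cG_{\on{sc}}$ is simply connected. We denote by $\Lambda^+$ the monoid
of dominant coweights of $G_\ad$, by $\varpi_i$ its generators, and we set $\rho=\sum_i \varpi_i$.

\medskip

We fix a point $x\in X$, and we write $H_V$ for the Hecke functor at $x$ attached to a representation $V$.
Its two usual normalizations differ by the Chevalley involution. The choice is immaterial for \thmref{t:main}, and we
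make it in \secref{sss:triangular}.

\section{Reduction steps} \label{s:reduction}

In this section we introduce the multiplicities $m_\lambda$, state the three assertions on which the proof rests, and
deduce the main result from them.

\ssec{The constituents}

\sssec{}

In addition to irreducible local systems, we will need generic local systems for a maximal torus. The following
statement covers both.

\begin{thm} \label{t:input}
Let $\sigma$ be a semi-simple $\cG$-local system such that the neutral component of $S_\sigma=\on{Aut}(\sigma)$ is a torus.
There is an additive functor $\tau\mapsto \CF_{\sigma,\tau}$ from finite-dimensional representations of $S_\sigma$ to
constructible perverse sheaves on $\Bun_G$ with nilpotent singular support, such that:

\smallskip

\noindent{\em(a)} Distinct irreducible representations go to distinct simple objects.

\smallskip

\noindent{\em(b)} $H_V(\CF_{\sigma,\tau})\simeq \CF_{\sigma,V\otimes \tau}$ for $V\in \Rep(\cG)$.

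\smallskip

\noindent{\em(c)} The multiplicity of $\CC(\CF_{\sigma,\tau})$ along the component of the nilpotent cone that meets
the Kostant section equals $\dim(\tau^{S_\sigma})$.

\smallskip

\noindent{\em(d)} There is a homomorphism $z\mapsto \eta_z$ from $H^1(X,Z_G)$ to the group of characters of $S_\sigma$,
such that the translate $z^*(\CF_{\sigma,\tau})$ is isomorphic to $\CF_{\sigma,\tau\otimes \eta_z}$.
\end{thm}

\begin{proof}

This is a combination of known results; for irreducible $\sigma$ the construction is that of \cite[Sect. 6.1]{GR}.

\medskip

Let $\LS_\sigma$ be the connected component of the stack of local systems with restricted variation
that contains $\sigma$. All of its points degenerate to $\sigma$, and $\on{Lie}(S_\sigma)$ has no non-zero nilpotent elements.
So none of these points has a non-zero nilpotent infinitesimal automorphism. Hence,
$\on{IndCoh}_\Nilp(\LS_\sigma)=\QCoh(\LS_\sigma)$.

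\medskip

By \cite{GLC}, the Langlands functor therefore identifies $\QCoh(\LS_\sigma)$ with a direct summand of the category of
ind-constructible sheaves with nilpotent singular support. It is t-exact up to a shift, which we normalize away, see
\cite{FR} and \cite[Theorem 2.3.8]{GR}. The map $\on{pt}/S_\sigma\to \LS_\sigma$ is a closed embedding
(\cite[Proposition 4.3.5]{AGKRRV}), and we let $\CF_{\sigma,\tau}$ correspond to the direct image of $\tau$.
This gives (a). Point (b) is the compatibility of the equivalence with the Hecke action.

\medskip

Under the equivalence, global sections correspond to the first Whittaker coefficient. By \cite{NT}, the latter is, up to a shift,
the microstalk at the point where the Kostant section meets the nilpotent cone. (On the level of Euler characteristics this is
in \cite{FR}.) This gives (c).

\medskip

Translation by $z$ is a t-exact self-equivalence that commutes with the Hecke action. Hence, it acts on
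$\QCoh(\LS_\sigma)$ by tensoring with a line bundle. The fiber of this line bundle at $\sigma$ is the character $\eta_z$.

\end{proof}

\sssec{} \label{sss:neutral}

By (c), the sheaf $\CF_{\sigma,\on{triv}}$ lives on the neutral component of $\Bun_G$. The functors $H_V$ with
$V\in \Rep(\cG/Z_\cG)$ preserve this component. Hence, by (b), so does $\CF_{\sigma,\tau}$ live there
whenever $\tau$ is trivial on $Z_\cG$. Conversely, the central character of $V$ records the shift of components under $H_V$,
so no other constituent lives there. In particular, the characters $\eta_z$ are trivial on $Z_\cG$.

\ssec{Generically regular components}

\sssec{} \label{sss:strata}

Let $\CN\subset T^*(\Bun_{G_\ad})$ be the scheme-theoretic zero fiber of the Hitchin map. If $(E,\varphi)\in \CN$ is generically regular,
then $E$ has a unique $B$-reduction for which $\varphi$ is a section of $\fn_E\otimes \omega_X$. The simple root
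components $\varphi_i$ of $\varphi$ are non-zero. We call $\sum_i \on{div}(\varphi_i)\cdot \varpi_i$ the \emph{zero divisor}
of $\varphi$. Its support is the set where $\varphi$ is not regular.

\medskip

For $\lambda\in \Lambda^+$, let $\CN_\lambda$ be the stack of $B$-bundles with a section of $\fn_E\otimes \omega_X$
whose zero divisor has degree $\lambda$. It is smooth and connected, with deformation complex
\begin{equation} \label{e:def}
\fb_E\overset{[-,\varphi]}\longrightarrow \fn_E\otimes \omega_X.
\end{equation}
It is locally closed in $\CN$, and its closure $\ol\CN_\lambda$ is an irreducible component, see \cite[Sect. 2.10]{BD} and \cite{FR}.
The component that meets the Kostant section is $\ol\CN_0$.

\sssec{}

Let $\Fun_\Nilp$ be the space of $\BQ$-valued constructible functions on $\Bun_{G_\ad}$ whose characteristic cycle is supported on $\CN$.
For $f\in \Fun_\Nilp$, let $m_\lambda(f)$ be the multiplicity of $\ol\CN_\lambda$ in $\CC(f)$. Every conic Lagrangian cycle is the
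characteristic cycle of a function, so the functionals $m_\lambda$ are linearly independent.

\sssec{} \label{sss:descend}

The neutral component of $\Bun_G$ is a $\Bun_{Z_G}$-torsor over that of $\Bun_{G_\ad}$. Let $\CF$ be a constructible perverse sheaf
with nilpotent singular support on the former. The stalkwise Euler characteristic of
$$\underset{z\in H^1(X,Z_G)}\bigoplus z^*(\CF)$$
descends to a function $f_\CF\in \Fun_\Nilp$. We set $m_\lambda(\CF):=m_\lambda(f_\CF)$.

\medskip

We have $m_\lambda(\CF)\geq 0$, with strict inequality if and only if the singular support of $\CF$ has a component lying
over $\ol\CN_\lambda$. The affine Grassmannians of $G$ and $G_\ad$ have the same neutral component, so
\begin{equation} \label{e:descend}
f_{H_V(\CF)}=H_V(f_\CF), \quad V\in \Rep(\cG/Z_\cG).
\end{equation}

\ssec{Strategy of the proof}

\sssec{}

The proof of \thmref{t:main} combines the following three results.

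\begin{thm} \label{t:occur}
Let $g\geq 2$, let $\sigma$ be irreducible, and let $\tau$ be an irreducible representation of $S_\sigma/Z_\cG$. Then
$m_{d\rho}(\CF_{\sigma,\tau})>0$ for every even $d\geq 2$.
\end{thm}

\begin{thm} \label{t:divisor}
Let $X$ be hyperelliptic, and let $d\geq 0$ be even with $3d<2g-2$. Then $\ol\CN_{d\rho}$ is the conormal variety of an
irreducible divisor in $\Bun_{G_\ad}$.
\end{thm}

\begin{prop} \label{p:family}
Let $X'$ be another curve of genus $g$. Let $\CF$ be a simple constructible perverse sheaf with nilpotent singular support on the
neutral component of $\Bun_G(X)$. Then there is a simple weakly constructible perverse sheaf $\CF'$ with nilpotent singular support
on the neutral component of $\Bun_G(X')$, such that:

\begin{itemize}
\item If $m_\lambda(\CF)>0$ and $\lambda\neq 0$, the singular support of $\CF'$ has a component over $\ol\CN_\lambda$;
\item The sheaves $\CF$ and $\CF'$ have the same generic rank.
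\end{itemize}
\end{prop}

\sssec{Proof of \thmref{t:main}}

Apply \propref{p:family} to $\CF=\CF_{\sigma,\tau}$ and a hyperelliptic curve $X'$. Since $g\geq 8$, \thmref{t:divisor} applies to
$d=2$ and $d=4$. The two resulting divisors are distinct, because their conormal varieties are.

\medskip

By \thmref{t:occur}, the image in $\Bun_{G_\ad}(X')$ of the support of $\CF'$ contains both divisors. This image is closed and irreducible,
so it is the whole neutral component. Hence, the generic rank of $\CF'$ is non-zero, and so is that of $\CF$.

\qed[\thmref{t:main}]

\sssec{Proof of \corref{c:main}}

By \thmref{t:main}, the sheaves in question have no non-zero subquotients supported off $U$. Hence, they are intermediate extensions
from $U$. It remains to recall that intermediate extension is fully faithful.

\qed[\corref{c:main}]

\section{Hecke operators and Lagrangian cycles} \label{s:cycles}

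In this section we express every multiplicity $m_\lambda$ through $m_0$ and the Hecke action. Throughout the section $G$ is adjoint.

\ssec{Statement of the result}

\sssec{}

Let $R$ be the representation ring of $\cG=\cG_{\on{sc}}$, tensored with $\BQ$. It acts on constructible functions on
$\Bun_G$ by Hecke operators.

\begin{thm} \label{t:chi}
There exist elements $\chi_\lambda\in R$, $\lambda\in \Lambda^+$, with the following properties:

\smallskip

\noindent{\em(a)} $m_\lambda(f)=m_0(H_{\chi_\lambda}(f))$ for all $f\in \Fun_\Nilp$.

\smallskip

\noindent{\em(b)} $\chi_0=1$ and $\chi_{\lambda+\mu}=\chi_\lambda\cdot \chi_\mu$.

\smallskip

\noindent{\em(c)} All weight multiplicities of $\chi_\lambda$ are non-negative, and that of $\lambda$ is positive.

\smallskip

\noindent{\em(d)} $\chi_{\theta(\lambda)}=\theta(\chi_\lambda)$ for every automorphism $\theta$ of the Dynkin diagram.
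\end{thm}

\begin{rem}
In type $A$, a numerical counterpart of (b) is the product formula of T.~Hausel and N.~Hitchin \cite{HH} for the multiplicities of the
components of type $(1,\dots,1)$ in the nilpotent cone.
\end{rem}

\sssec{}

We will deduce the theorem from the fact that the Hecke operator at $x$ does not see zeros of $\varphi$ that lie away from $x$:

\begin{prop} \label{p:local}
The operators $H_V$ preserve $\Fun_\Nilp$. There are integers $c_V(\nu)$, $\nu\in \Lambda^+$, such that for all $\lambda\in \Lambda^+$
and $f\in \Fun_\Nilp$,
\begin{equation} \label{e:local}
m_\lambda(H_V(f))=\underset{\nu}\sum\, c_V(\nu)\cdot m_{\lambda+\nu}(f).
\end{equation}
If $V=V^\mu$ is irreducible with highest weight $\mu$, then $c_V(\nu)=0$ unless $\nu\leq \mu$.
\end{prop}

\ssec{Proof of \thmref{t:chi}}

\sssec{}

Define a map to the monoid algebra
$$\Phi:R\to \BQ[\Lambda^+], \quad \Phi(V)=\underset{\nu}\sum\, c_V(\nu)\cdot e^\nu.$$
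Apply \eqref{e:local} twice to $m_0\circ H_{V\otimes W}=m_0\circ H_V\circ H_W$. Since the $m_\lambda$ are linearly independent,
we obtain that $\Phi$ is a ring homomorphism.

\sssec{}

Let $\sigma$ be induced from a generic $\cT$-local system, so that $S_\sigma=\cT$. For a character $\kappa$ of $\cT$, let $f_\kappa$ be the
stalkwise Euler characteristic of $\CF_{\sigma,-\kappa}$. By \thmref{t:input}(b,c), for $\chi\in R$ we have
\begin{equation} \label{e:weights}
m_0(H_\chi(f_\kappa))=\text{the multiplicity of the weight $\kappa$ in $\chi$}.
\end{equation}
In particular, $\Phi$ is injective.

\medskip

The map $\Phi$ sends the span of $\{V^\nu,\,\nu\leq \mu\}$ to the span of $\{e^\nu,\,\nu\leq \mu\}$, and similarly for $\nu<\mu$.
By counting dimensions, it is bijective on these subspaces. Hence, $\Phi$ is an isomorphism, and
$$\chi_\lambda:=\Phi^{-1}(e^\lambda)$$
is a non-zero multiple of $V^\lambda$ plus lower terms.

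\sssec{}

Points (a) and (b) hold by construction. By \eqref{e:weights}, the multiplicity of $\kappa$ in $\chi_\lambda$ equals $m_\lambda(f_\kappa)$,
which is non-negative because $\CF_{\sigma,-\kappa}$ is perverse. This proves (c). Finally, (a) determines $\chi_\lambda$ uniquely,
so (d) follows by transport of structure along pinned automorphisms of $G$.

\qed[\thmref{t:chi}]

\ssec{The Hecke correspondence on the nilpotent cone}

The rest of this section is devoted to \propref{p:local}.

\sssec{}

For each $\mu$, choose a $G(\CO_x)$-equivariant resolution $Y$ of the Schubert variety attached to $\mu$.
Let $\Hk_Y$ be the corresponding resolution of the Hecke stack of modifications $E\dashrightarrow E'$ at $x$. The maps
$h,h':\Hk_Y\to \Bun_G$ that remember $E$ and $E'$ are smooth and proper.

\medskip

On functions, the operators $H_Y:=h_!\circ h'{}^*$ are related to the $H_{V^\mu}$ by a triangular integer matrix with diagonal entries $\pm 1$.
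So it suffices to prove the proposition for $H_Y$.

\sssec{}

Let $q:\CN_Y\to \CN$ be the base change of $h'$. For a point of $\CN_Y$ over $(E',\varphi')$, restrict the covector $h'{}^*(\varphi')$ to the fiber of $h$.
This defines a section $s$ of the pullback to $\CN_Y$ of the relative cotangent bundle $\Omega_h$. Let $\CZ$ be its zero locus.

\medskip

On $\CZ$ we have $h'{}^*(\varphi')=h^*(\varphi)$ for a unique Higgs field $\varphi$ on $E$. Pairing with deformations that are
trivialized near $x$, we see that $\varphi=\varphi'$ on $X-x$. We obtain a proper map
$$p:\CZ\to \CN$$
that remembers $(E,\varphi)$.

\medskip

By Kashiwara's formulas for smooth pullback and proper pushforward (\cite[Sect. 9.4]{KS}, applied in smooth charts), we have
$\CC(H_Y(f))=\pm\, \mathsf H(\CC(f))$, where the sign depends only on $Y$, and
\begin{equation} \label{e:H}
\mathsf H:=p_*\circ c_{\on{top}}(\Omega_h,s)\circ q^*.
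\end{equation}
Here $c_{\on{top}}(\Omega_h,s)$ is the localized top Chern class of \cite[Sect. 14.1]{Fu}. In particular, $H_Y$ preserves $\Fun_\Nilp$.

\sssec{} \label{sss:is local}

A tangent vector to a fiber of $h$ gives an infinitesimal modification of $E'$ at $x$, and $s$ is its residue pairing with $\varphi'$.
Hence, the data $(\CN_Y,\Omega_h,s)$ depend only on the restriction of $(E',\varphi')$ to the formal neighborhood of $x$,
and the correspondence $\CZ$ does not change the Higgs bundle on $X-x$.

\medskip

In particular, $\mathsf H$ is compatible with restriction to the generically regular locus. For the rest of this section we replace
$\CN$ by this open substack, whose components are the $\ol\CN_\nu$.

\sssec{} \label{sss:triangular}

Let $c_Y(\nu)$ be the coefficient of $\ol\CN_0$ in $\mathsf H(\ol\CN_\nu)$. If it is non-zero, then $\ol\CN_\nu$ contains a modification
$\xi'$ at $x$, bounded by $\mu$, of an everywhere regular Higgs bundle. The zero divisor of $\xi'$ is $\nu'\cdot x$, where $\nu'$
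is the relative position of the two induced $T$-bundles. Hence, $\nu'\leq \mu$. (We normalize the Hecke functors so that this holds for $\mu$
rather than $-w_0(\mu)$.)

\medskip

When a family in $\CN_\nu$ specializes to $\xi'$, the limit of the $B$-reductions has to be saturated. This adds a sum of positive coroots to
the degree of the zero divisor. So $\nu\leq \nu'\leq \mu$, which proves the last assertion of the proposition.

\ssec{Inserting zeros}

In order to compare $m_\lambda$ with $m_0$, we will cut the zeros out of one Higgs bundle and glue them into another.
This is a variant of the gluing in Ng\^o's product formula \cite[Sect. 4.15]{Ngo}.

\sssec{}

Let $\mathsf e\in \fg$ be a regular nilpotent element. Its centralizer $C$ is smooth and unipotent, and the regular locus of the nilpotent
cone of $\fg$ is $G/C$. So, once $\omega_X$ is trivialized, an everywhere regular nilpotent Higgs bundle is the same as a $C$-torsor.

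\begin{lem} \label{l:extend}
Let $A\to A_0$ be a surjection of local Artinian $\BC$-algebras, and let $\Delta\subset X$ be a non-empty finite set.
Let $\xi_0\in \CN(A_0)$ be regular on $X-\Delta$. Then every lift to $A$ of the restriction of $\xi_0$ to the formal neighborhood
of $\Delta$ extends to a lift of $\xi_0$.
\end{lem}

\begin{proof}
On $X-\Delta$ and on the punctured formal neighborhood of $\Delta$, we are dealing with torsors under a smooth group scheme over an
affine scheme. Such torsors lift along nilpotent thickenings, and so do their isomorphisms. Lift $\xi_0$ on $X-\Delta$, lift the
gluing isomorphism, and apply Beauville-Laszlo gluing.
\end{proof}

\sssec{}

Fix $\lambda\neq 0$. Choose an irreducible affine scheme $\Sigma$ with a smooth map $\Sigma\to \CN$, denoted $a\mapsto \xi_a$,
whose image is a small open subset of $\CN_\lambda$. Note that $\Sigma$ need not be reduced.

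\medskip

After shrinking and passing to an \'etale cover, the irregular points of $\xi_a$ are given by disjoint sections
$y_1,\dots,y_k:\Sigma\to X-x$. We can also choose a formal coordinate $t$ and a trivialization of the underlying bundle along each $y_j$.
Since $C$ is unipotent, there are elements
$$g_j\in G\bigl(\CO(\Sigma)(\!(t)\!)\bigr)$$
that identify $\xi_a$ with the trivial bundle with the field $\mathsf e\, dt$ on the punctured neighborhood of $y_j$.

\sssec{}

Let $\CP$ be the stack of triples $(a,\xi,\beta)$, where $a\in \Sigma$, $\xi\in \CN$ is regular at the points $y_j(a)$, and $\beta$ is a
trivialization modulo $t^n$ of the resulting $C$-torsors at these points. The forgetful map
$$u:\CP\to \Sigma\times \CN$$
is smooth, with dense image and connected fibers.

\medskip

Take $n$ so large that each $g_j$ conjugates the $n$-th congruence subgroup into $G[\![t]\!]$. Then we can use $\beta$ and the $g_j$ to replace
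$\xi$ by $\xi_a$ on the formal neighborhoods of the $y_j(a)$. This defines a map
$$v:\CP\to \CN.$$

\begin{lem}
The map $v$ is smooth.
\end{lem}

\begin{proof}
Let $A\to A_0$ be as in \lemref{l:extend}. Let $(a_0,\xi_0,\beta_0)\in \CP(A_0)$, and let $\xi'\in \CN(A)$ lift its image under $v$.
Let $\Delta$ be the set of closed points underlying the $y_j(a_0)$.

\medskip

Near $\Delta$, the Higgs bundle $\xi'$ is a lift of $\xi_{a_0}$. By \lemref{l:extend} and the smoothness of $\Sigma\to \CN$, it is isomorphic
there, as a lift, to $\xi_a$ for some $a\in \Sigma(A)$ lifting $a_0$. Undoing the gluing in $\xi'$ by means of the $g_j(a)$, we obtain a pair
$(\xi,\beta)$ that lifts $(\xi_0,\beta_0)$ and satisfies $v(a,\xi,\beta)\simeq \xi'$.
\end{proof}

\sssec{}

Let $\mathsf S$ be the operator on cycles that sends $\ol\CN_\nu$ to $\ol\CN_{\nu-\lambda}$ if $\nu-\lambda\in \Lambda^+$, and to $0$ otherwise.
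The irreducible components of $\CP$ are the $u^{-1}(\Sigma\times \ol\CN_\nu)$. Under $v$ the zero divisors add, so the generic point
of such a component goes to $\CN_{\lambda+\nu}$. Since $u$ and $v$ are smooth, we obtain
\begin{equation} \label{e:shift}
v^*(c)=u^*\bigl([\Sigma_{\on{red}}]\times \mathsf S(c)\bigr)
\end{equation}
for every top-dimensional cycle $c$ on $\CN$.

\medskip

Modifying $\xi$ at $x$ defines a correspondence on $\CP$. The sections $y_j$ avoid $x$. Hence, by \secref{sss:is local}, this correspondence,
together with $(\Omega_h,s)$, is obtained by base change both from the one on $\Sigma\times \CN$ via $u$ and from the one on $\CN$ via $v$.
The same holds if we base change at the other end of the correspondence.

\medskip

Each of the three operations in \eqref{e:H} commutes with flat pullback and with exterior products. Applying the resulting operator on $\CP$ to
\eqref{e:shift}, we obtain
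$$u^*\bigl([\Sigma_{\on{red}}]\times \mathsf S(\mathsf H(c))\bigr)=v^*(\mathsf H(c))=u^*\bigl([\Sigma_{\on{red}}]\times \mathsf H(\mathsf S(c))\bigr).$$
Thus, $\mathsf S\circ \mathsf H=\mathsf H\circ \mathsf S$. Comparing the coefficients of $\ol\CN_0$ gives \eqref{e:local}.

\qed[\propref{p:local}]

\section{Proof of \thmref{t:occur}} \label{s:occur}

We first express $m_\lambda(\CF_{\sigma,\tau})$ as a character sum. We then use the irreducibility of $\sigma$ to show that
$S_\sigma$ meets few conjugacy classes of $\cG$, no matter how large it is.

\ssec{A character formula}

\sssec{}

Set $\cG_\ad=\cG/Z_\cG$ and $\ol S=S_\sigma/Z_\cG$. Let $S_0\subset \ol S$ be the intersection of the kernels of the characters $\eta_z$.
For a class function $\chi$ on $S_0$, let $\langle\chi\rangle$ denote its average.

\medskip

If $\lambda$ lies in the root lattice of $\cG$, then $\chi_\lambda$ is a virtual representation of $\cG_\ad$. So it can be restricted to $\ol S$.

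\begin{prop} \label{p:formula}
For $\lambda\in \Lambda^+$ in the root lattice of $\cG$ and a representation $\tau$ of $\ol S$, we have
$$m_\lambda(\CF_{\sigma,\tau})=\frac{|H^1(X,Z_G)|}{[\ol S:S_0]}\cdot \langle \chi_\lambda\cdot \tau\rangle.$$
\end{prop}

\begin{proof}
By \thmref{t:input}(c,d),
$$m_0(\CF_{\sigma,\tau})=\underset{z}\sum \dim\, (\tau\otimes \eta_z)^{\ol S}=
\frac{1}{|\ol S|}\, \underset{s\in \ol S}\sum\, \tau(s)\, \underset{z}\sum\, \eta_z(s).$$
The inner sum equals $|H^1(X,Z_G)|$ for $s\in S_0$ and vanishes otherwise. This proves the formula for $\lambda=0$.
The general case follows from \thmref{t:chi}(a), \eqref{e:descend} and \thmref{t:input}(b).
\end{proof}

\sssec{} \label{sss:effective}

It follows that $\chi_\lambda|_{S_0}$ is a \emph{non-negative} combination of irreducible characters. Indeed, it is invariant under conjugation
by $\ol S$, and it pairs non-negatively with the restriction of every irreducible character of $\ol S$. By Clifford theory, these restrictions
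are positive multiples of the sums over the $\ol S$-orbits in $\on{Irr}(S_0)$, and every orbit occurs.

\ssec{Separating the elements of $\ol S$}

\sssec{}

Let $i\mapsto i^*$ be the involution $-w_0$ of the Dynkin diagram, and let $J$ be the set of its orbits. For $j=\{i,i^*\}$ set
$$\mu_j=\varpi_i+\varpi_{i^*}, \qquad \mathsf y_j=\chi_{\mu_j}.$$
Each $\mu_j$ lies in the root lattice of $\cG$, and $2\rho=\sum_j n_j\cdot \mu_j$ with $n_j\in \{1,2\}$.

\medskip

Let $s\in \cG_\ad$ be an element of finite order in the maximal torus, with a lift $\tilde s\in \cG_{\on{sc}}$. By \thmref{t:chi}(b,d),
\begin{equation} \label{e:square}
\mathsf y_j(s)=|\chi_{\varpi_i}(\tilde s)|^2.
\end{equation}

\sssec{} \label{sss:separate}

Suppose that $\mathsf y_j(s)=\mathsf y_j(1)$. By \thmref{t:chi}(c) and the triangle inequality, all weights in the Weyl orbit of $\varpi_i$ take the same value on $\tilde s$.
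Hence, $s$ is killed by all roots of $\cG$ that have the same length as the $i$-th simple root.

\medskip

If this root is short, or if $\cG$ is simply laced, such roots generate the root lattice, and so $s=1$.

\begin{lem} \label{l:poly}
There exist a subset $J'\subset J$ and real numbers $b_j$ such that the function
$$P=\underset{j\in J'}\prod\, (\mathsf y_j-b_j)$$
vanishes on $\ol S-\{1\}$, and $P(1)\neq 0$.
\end{lem}

\begin{proof}

An element of $\ol S$ commutes with the monodromy of $\sigma$. Hence, its centralizer lies in no proper Levi subgroup of $\cG_\ad$,
i.e., it is \emph{quasi-isolated}.

\medskip

Let $\pi_1(\cG_\ad)$ act on the vertices of the affine Dynkin diagram. By \cite[Sects. 4 and 5]{Bo}, quasi-isolated conjugacy classes are in bijection
with the orbits of those non-empty sets of vertices on which their own stabilizer acts transitively. Counting them, we find the following
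numbers of non-trivial classes (here $r$ is the rank).

\medskip

\begin{center}
\begin{tabular}{l|c|c}
type of $\cG$ & non-trivial classes & $|J|$ \\ \hline
$A_{n-1}$ & $\#\{\text{proper divisors of } n\}$ & $\lfloor n/2\rfloor$ \\
$B_r,\ C_r,\ E_7,\ E_8,\ F_4,\ G_2$ & $r$ & $r$ \\
$D_r$, $r$ odd & $r-1$ & $r-1$ \\
$D_r$, $r$ even & $r+1$ & $r$ \\
$E_6$ & $4$ & $4$
\end{tabular}
\end{center}

\medskip

It suffices to assign to each non-trivial class $s$ an index $j\in J$ with $\mathsf y_j(s)\neq \mathsf y_j(1)$, so that
classes with the same index $j$ have the same value of $\mathsf y_j$. That value will be $b_j$.

\medskip

In the simply laced case any index is allowed, by \secref{sss:separate}. So we can take any injective assignment, except in type $D_r$ with $r$ even.
In that type, two of the classes are exchanged by the diagram automorphism that fixes $\varpi_1$. By \thmref{t:chi}(d), we can
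give both of them the index $\{1\}$, and we distribute the other $r-1$ classes among the other indices.

\medskip

In the remaining types, a class that is killed by all long roots must be given a short index, and there is no other constraint.
There is one such non-trivial class in types $B_r$, $F_4$ and $G_2$, and there are $\lfloor r/2\rfloor$ in type $C_r$. In each case there are
at least as many short simple roots, so an injective assignment exists.

\end{proof}

\ssec{End of the proof}

\sssec{}

By \lemref{l:poly},
$$\langle P\cdot \tau\rangle=\frac{P(1)\cdot \dim(\tau)}{|S_0|}\neq 0.$$
Expanding $P$, we find a subset $J''\subset J$ such that $\langle \chi_\lambda\cdot \tau\rangle\neq 0$ for $\lambda=\sum_{j\in J''}\mu_j$.
By \propref{p:formula}, this number is positive.

\sssec{}

By \eqref{e:square}, we have $\langle \mathsf y_j\rangle>0$. Thus, by \secref{sss:effective}, the function $\mathsf y_j|_{S_0}$ is a positive multiple of the trivial
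character plus a non-negative combination of other characters. Hence, for any $\nu\in \Lambda^+$ in the root lattice of $\cG$,
$$\langle \chi_{\nu+\mu_j}\cdot \tau\rangle\geq \langle \mathsf y_j\rangle\cdot \langle \chi_\nu\cdot \tau\rangle.$$

For even $d\geq 2$, the coweight $d\rho$ is obtained from $\lambda$ by adding elements $\mu_j$. So $\langle \chi_{d\rho}\cdot \tau\rangle>0$, and we conclude by
\propref{p:formula}.

\qed[\thmref{t:occur}]

\section{Proof of \thmref{t:divisor}} \label{s:divisor}

In this section $G$ is adjoint. We will find a point of $\CN_{d\rho}$ at which the differential of the projection to $\Bun_G$ has corank one.
It will be induced from a rank two bundle that is a small deformation of a split one.

\ssec{Reduction to rank two}

\sssec{}

For $(E,\varphi)\in \CN_\lambda$, consider the subsheaf
$$\CG:=\fn_E\otimes \omega_X+[\fg_E,\varphi]\subset \fg_E\otimes \omega_X.$$

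By \eqref{e:def}, the image of the tangent space to $\CN_\lambda$ in $H^1(X,\fb_E)$ is the kernel of the map to $H^1(X,\fn_E\otimes \omega_X)$.
By Serre duality, a covector $\psi\in H^0(X,\fg_E\otimes \omega_X)$ annihilates this image if and only if $\psi$ is congruent to $[\zeta,\varphi]$ modulo
$\fn_E\otimes \omega_X$ for some $\zeta\in H^0(X,(\fg/\fb)_E)$. Since $[-,\varphi]$ is injective on the sheaf $(\fg/\fb)_E$, this means that
$\psi\in H^0(X,\CG)$.

\medskip

Thus, the corank of the differential of $\CN_\lambda\to \Bun_G$ is $h^0(\CG)$. It is at least $1$, because $\varphi\in H^0(X,\CG)$.

\medskip

If $h^0(\CG)=1$ at one point, then the closure of the image of $\CN_\lambda$ is a divisor. The component $\ol\CN_\lambda$, being an irreducible conic
Lagrangian, is then its conormal variety. So it suffices to find such a point for $\lambda=d\rho$.

\sssec{}

Let $W$ be a rank two bundle with trivial determinant, let $v:L\to W$ be a line subbundle, and let $z\in H^0(X,L^2\otimes \omega_X)$ be a section with
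reduced divisor $D$ of degree $d$. Consider the Higgs field
$$\varphi(w)=z\cdot \det(v,w)\cdot v.$$
Inducing along the principal homomorphism $SL_2\to G$, we obtain a point of $\CN_{d\rho}$.

\medskip

We have $\fg_E=\bigoplus_m \Sym^{2m}(W)$, where $m$ runs over the exponents of $G$, and accordingly $\CG=\bigoplus_m \CG_m$.
The part of $\fn_E$ in $\Sym^{2m}(W)$ consists of the elements divisible by $v^{m+1}$. The image of $[-,\varphi]$ consists of the elements
that are divisible by $v$ and vanish on $D$. Dividing by $v$, we obtain
\begin{equation} \label{e:Gm}
\CG_m\simeq \{s\in \Sym^{2m-1}(W)\otimes L\otimes \omega_X\ :\ s|_D \text{ is divisible by } v^m\}.
\end{equation}
This identification respects the action of $\varphi$, because $\varphi(v)=0$.

\medskip

The exponent $1$ occurs once. So it suffices to find $(W,v,z)$ such that
\begin{equation} \label{e:goal}
h^0(\CG_1)\leq 1 \quad \text{and}\quad h^0(\CG_m)=0 \text{ for all exponents } m\geq 2.
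\end{equation}

\ssec{A split bundle}

\sssec{}

Let $\iota$ be the hyperelliptic involution. Let $D=D_++D_-$ be a sum of $d$ distinct Weierstrass points, with $\deg(D_\pm)=d/2$.
Set $n=g-1-d$; our assumption says that $2n>d$. Let $Q$ be a general effective divisor of degree $n$. Then $2D+Q+\iota(Q)$ is a
canonical divisor.

\medskip

The divisors $B_+=D_++Q$ and $B_-=D_-+\iota(Q)$ are disjoint. Choose $L$ with $L^2\simeq \CO(-B_+-B_-)$, and set
$$A=L(B_+),\qquad W=A\oplus A^{-1}.$$
Let $a:L\to A$ and $b:L\to A^{-1}$ be the maps with divisors $B_+$ and $B_-$, and let $v=(a,b)$. We have $L^2\otimes \omega_X\simeq \CO(D)$, and we let
$z$ be the canonical section. Put
$$\alpha:=z\cdot a\cdot b\in H^0(X,\omega_X).$$

\sssec{}

The line $v(L)$ equals $A^{-1}$ along $D_+$ and equals $A$ along $D_-$. Hence, \eqref{e:Gm} becomes
$$\CG_m\simeq \underset{j \text{ odd},\, |j|\leq 2m-1}\bigoplus M_j,$$
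where for $j>0$ we set
$$M_{\pm j}=A^{\pm j}\otimes L\otimes \omega_X(-D_\pm).$$
Each $M_j$ has degree $g-1$, and $M_j\otimes M_{-j}\simeq \omega_X$.

\begin{lem} \label{l:Mj}
We have $h^0(M_{\pm 1})=1$. For a given odd $j\geq 3$ and general $Q$, we have $h^0(M_{\pm j})=0$.
\end{lem}

\begin{proof}

By Riemann-Roch, $h^0(M_j)=h^0(M_{-j})$. We have $M_1\simeq \CO(D+Q)$. The divisor $D+Q$ has degree $g-1$ and contains no fiber of the hyperelliptic
map, so $h^0(M_1)=1$.

\medskip

Let $j=2k+1$ with $k\geq 1$. We have $A^2\simeq \CO(B_+-B_-)$, and the class of $Q+\iota(Q)$ does not depend on $Q$. Hence,
$M_j\simeq N_k(j\cdot Q)$, where the line bundle
$$N_k=\CO\bigl(D+k(D_+-D_-)-k(Q+\iota(Q))\bigr)$$
does not depend on $Q$. Its degree $d-2kn$ is negative.

\medskip

It follows that $\omega_X\otimes N_k^{-1}$ has no $H^1$, and has a space of sections of dimension $jn$. In characteristic $0$, vanishing to order $j$
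at a general point imposes $j$ independent conditions on any space of sections of dimension $\geq j$. Applying this $n$ times, we obtain
$h^0(M_{-j})=0$.

\end{proof}

\sssec{}

Let $w_+,w_-$ be dual local generators of $A$ and $A^{-1}$, so that $v=a\, w_++b\, w_-$. By \lemref{l:Mj}, the space $H^0(X,\CG_m)$ has the basis
$$s_+=za\cdot w_+^m w_-^{m-1}\in H^0(X,M_1),\qquad s_-=zb\cdot w_+^{m-1}w_-^m\in H^0(X,M_{-1}),$$
and $H^1(X,\CG_m)=H^1(X,M_1)\oplus H^1(X,M_{-1})$. Under $M_1\otimes M_{-1}\simeq \omega_X$, the product $s_+\cdot s_-$ is a non-zero multiple of $\alpha$.

\medskip

We have $\varphi(w_+)=-zb\cdot v$ and $\varphi(w_-)=za\cdot v$. Hence, modulo the summands $M_{\pm 3}\otimes \omega_X$,
\begin{equation} \label{e:action}
\varphi(s_+)=-\alpha\cdot (s_++m\, s_-),\qquad \varphi(s_-)=\alpha\cdot (m\, s_++s_-).
\end{equation}

\ssec{The deformation}

\sssec{}

Choose $\epsilon\in H^1(X,\omega_X^{-1})$ that pairs non-trivially with $\alpha^2\in H^0(X,\omega_X^2)$, and represent it by a \v{C}ech cocycle.
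Twisting by the cocycle $\exp(t\, \epsilon\, \varphi)$, which preserves $v$ and $\varphi$, we obtain a family $(W_t,v,z)$ over the affine line.

\medskip

The sheaves $\CG_m$ get twisted by the same cocycle. So for general $t$, the dimension $h^0(\CG_{m,t})$ is at most the dimension of the kernel of
the first order obstruction map
$$H^0(X,\CG_m)\to H^1(X,\CG_m),\qquad s\mapsto \epsilon\cup \varphi(s).$$

\sssec{}

The class $\epsilon\cup (\alpha\cdot s_\pm)\in H^1(X,M_{\pm 1})$ is non-zero, since it pairs non-trivially with $s_\mp$. So these two classes form a basis of
$H^1(X,\CG_m)$. By \eqref{e:action}, the matrix of the obstruction map is
$$\begin{pmatrix} -1 & m\\ -m & 1\end{pmatrix}.$$
It has rank one for $m=1$, and it is invertible for $m\geq 2$. Hence, \eqref{e:goal} holds for general $t$.

\qed[\thmref{t:divisor}]

\section{Proof of \propref{p:family}} \label{s:family}

The sheaf $\CF'$ will be the parallel transport of $\CF$ over the moduli of curves. The only point that needs an argument is that
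the components $\ol\CN_\lambda$ do not collide with other components along the way.

\ssec{Parallel transport}

\sssec{}

Let $\mathcal X\to \mathcal B$ be a family of smooth projective curves over a smooth base, with fibers $X_b$. We will use the following result.
Point (a) is due to D.~Nadler and Z.~Yun \cite{NY}. Point (b) was conjectured by them and proved by J.~F{\ae}rgeman and M.~Kj{\ae}rsgaard \cite{FK}.

\begin{thm} \label{t:family} \hfill

\smallskip

\noindent{\em(a)} There is a closed conic Lagrangian $\Nilp^{\on{univ}}\subset T^*(\Bun_G(\mathcal X/\mathcal B))$ that maps bijectively onto the
fiberwise nilpotent cone in the relative cotangent bundle.

\smallskip

\noindent{\em(b)} The categories of Betti sheaves with singular support in $\Nilp^{\on{univ}}$ form a locally constant sheaf on $\mathcal B$ in the
classical topology. Restriction identifies its stalk at $b$ with the category of Betti sheaves on $\Bun_G(X_b)$ with nilpotent singular support.
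\end{thm}

\sssec{}

Join $X$ to $X'$ by a chain of small balls in smooth charts of the moduli stack of curves. Over each ball, a sheaf on one fiber extends
to a sheaf $\widetilde\CF$ on the total space. We restrict it to the other fibers and continue. Starting with $\CF$, we arrive at a sheaf $\CF'$ on $\Bun_G(X')$.

\medskip

By (a), the fibers are non-characteristic. Hence, the restriction functors are t-exact up to a common shift, see \cite[Sect. 10.3]{KS}.
Being equivalences, they identify the hearts. So $\CF'$ is perverse and simple.

\medskip

The very stable locus is open in the total space, and $\widetilde\CF$ is locally constant on it. Hence, $\CF$ and $\CF'$ have the same generic rank.

\ssec{Constancy of the singular support}

\sssec{}

Fix $\lambda\neq 0$. The stacks $\CN_\lambda(X_b)$ form a smooth family $\CN_{\lambda,\mathcal B}$ with connected fibers. Let $\xi\in \CN_\lambda(X_b)$ be a point that has a
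neighborhood in $\CN(X_b)$ contained, as a set, in $\CN_\lambda(X_b)$. A general point has this property. We claim that the entire fiberwise nilpotent cone
coincides with $\CN_{\lambda,\mathcal B}$ near $\xi$, as a set.

\medskip

Indeed, consider an arc through $\xi$ in the fiberwise nilpotent cone. Let $\Delta\subset X_b$ be the set of irregular points of $\xi$. Along the arc,
the family of curves is trivial on the formal neighborhood of $\Delta$. By \lemref{l:extend} and Grothendieck's existence theorem, there is an arc
through $\xi$ in $\CN(X_b)$ with the same restriction to this formal neighborhood.

\medskip

The second arc stays in $\CN_\lambda(X_b)$. For both arcs, all zeros of the generic member specialize to points of $\Delta$. Hence, the generic member of the first arc
also has a zero divisor of degree $\lambda$, as claimed.

\sssec{}

Thus, over a ball, the points $\xi$ as above form a connected open subset $\mathcal U$ of the reduced fiberwise nilpotent cone for $G_\ad$,
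which is smooth over the ball and meets every fiber. By (a) and Zariski's main theorem, the part of $\Nilp^{\on{univ}}$ lying over $\mathcal U$ is a $\Bun_{Z_G}$-torsor over it.
In particular, it is smooth over the ball.

\medskip

On this part, the microstalks of $\widetilde\CF$ are locally constant, and they agree up to a shift with the microstalks of the restrictions of $\widetilde\CF$ to the
fibers. Hence, the existence of a component over $\ol\CN_\lambda$ in the singular support of $\widetilde\CF|_{\Bun_G(X_b)}$ does not depend on $b$.

\qed[\propref{p:family}]

\end{document}
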